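\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\II}{\operatorname{II}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nS}{\nabla^\Sigma}

\title[A Bochner formula for the Dirichlet-to-Neumann operator]{A Bochner formula and a Myers theorem for the Dirichlet-to-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a pointwise Bochner formula for the Dirichlet-to-Neumann operator divided by the normal derivative of the torsion function. Under nonnegative Ricci curvature and uniform convexity of the boundary, it gives a sharp Bakry--\'Emery gradient estimate and sharp Gaussian concentration in every dimension. The same calculation gives a Laplacian comparison theorem and a sharp Myers theorem for an associated metric.
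\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold, $n\ge2$, with boundary $\Sigma\ne\emptyset$, outward unit normal $\nu$ and second fundamental form $\II(X,Y)=g(\nabla_X\nu,Y)$. Write $\cH f$ for the harmonic extension of a function $f$ on $\Sigma$. The eigenvalues $0=\sigma_0<\sigma_1\le\cdots$ of the Dirichlet-to-Neumann operator $f\mapsto\partial_\nu\cH f$ form the Steklov spectrum, which is surveyed in \cite{CGGS}.

Consider the hypotheses
\begin{equation}\label{eq:E}
 \Ric\ge0,\qquad \II\ge g|_\Sigma .
\end{equation}
In dimension two they imply $\sigma_1\ge1$, by work of Payne \cite{Payne1970} and Escobar \cite{Escobar1997}. The proof applies the maximum principle to $|\nabla u|^2$. It breaks down for $n\ge3$, because the normal derivative of $|\nabla u|^2$ contains the uncontrolled term $\partial_\nu u\,\Delta_\Sigma u$. Escobar used Reilly's integral formula instead, obtained $\sigma_1>1/2$, and conjectured in \cite{Escobar1999} that $\sigma_1\ge1$.

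Integral methods later gave the conjecture under nonnegative sectional curvature \cite{XiaXiong}, and improved the bound $1/2$ in terms of the geometry of a collar \cite{DuncanKumar}. Under \eqref{eq:E} alone the conjecture is false, as shown by Girouard and H\'eli\`ere \cite{GH} and by Sun, Wang and Wang \cite{SWW}. This raises the question of whether \eqref{eq:E} supports a sharp comparison theory modelled on the Euclidean ball, like the theory of $\Ric\ge n-1$ modelled on the sphere. We show that the two basic pointwise tools of such a theory, Bochner's formula and Laplacian comparison, exist in every dimension.

\subsection{Main result}
Let $V$ be the solution of the torsion problem
\[
 \Delta V=n\quad\text{in }M,\qquad V=\tfrac12\quad\text{on }\Sigma,
 \qquad\text{and put}\qquad \kappa=\partial_\nu V>0 .
\]
On the unit ball $B^n\subset\RR^n$ we have $V=|x|^2/2$ and $\kappa=1$. We assume
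\begin{equation}\label{eq:H}
 \Ric\ge0,\qquad \II\ge\kappa\, g|_\Sigma .
\end{equation}
By Lemma~\ref{lem:zeta}, condition \eqref{eq:E} implies \eqref{eq:H}, and it implies $\II>\kappa g|_\Sigma$ unless $M=B^n$. Define
\[
 \Lambda f=\kappa^{-1}\partial_\nu\cH f,\qquad P_t=e^{-t\Lambda},\qquad d\mu=\frac{\kappa\,dA}{n|M|}.
\]
Then $\mu$ is a probability measure on $\Sigma$, and $\Lambda$ is self-adjoint in $L^2(\mu)$. Set
\[
 \Gamma(f_1,f_2)=\langle\nS f_1,\nS f_2\rangle+\Lambda f_1\,\Lambda f_2,\qquad
 \Gamma(f)=\Gamma(f,f),\qquad
 \Gamma_2(f)=\Gamma(f,\Lambda f)-\tfrac12\Lambda\Gamma(f).
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}. For every $f\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:CD}
 \Gamma_2(f)\ge\Gamma(f)\qquad\text{at every point of }\Sigma .
\end{equation}
For all $t\ge0$ we have
\begin{equation}\label{eq:grad}
 \Gamma(P_tf)\le e^{-2t}P_t\Gamma(f)\quad\text{on }\Sigma,
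 \qquad
 |\nabla\cH P_tf|^2\le e^{-2t}\,\cH P_t\Gamma(f)\quad\text{in }M.
\end{equation}
If $\Gamma(f)\le1$ and $\int f\,d\mu=0$, then
\begin{equation}\label{eq:conc}
 \int_\Sigma e^{\beta f}\,d\mu\le e^{\beta^2/(2n)}\qquad\text{for all }\beta\in\RR .
\end{equation}
\end{theorem}

Inequality \eqref{eq:CD} comes from an exact identity, stated in Proposition~\ref{prop:bochner}. A coordinate function on $B^n$ gives equality in \eqref{eq:CD} and \eqref{eq:grad}. Its variance is $1/n$, so the constant in \eqref{eq:conc} is optimal as well. The factor $\kappa^{-1}$ cannot be dropped: \eqref{eq:CD} for the unweighted operator would imply Escobar's conjecture. Integrating \eqref{eq:CD} shows by how much that conjecture can fail.

\begin{corollary}\label{cor:gap}
Under \eqref{eq:H}, the first nonzero eigenvalue of $\Lambda$ is at least $1$, with equality only for $B^n$. If $\Ric\ge0$ and $\II\ge cg|_\Sigma$ with $c>0$, then
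\[
 \sigma_1\ge c\,\frac{\min\kappa}{\max\kappa}.
\]
\end{corollary}

\begin{remark}
The function $2V-|\nabla V|^2$ used below is the $P$-function of Payne \cite{Payne1968} and Weinberger \cite{Weinberger}. The passage from \eqref{eq:CD} to \eqref{eq:grad} is the argument of Bakry and \'Emery, and the proof of \eqref{eq:conc} adapts the semigroup proof of Gaussian concentration; see \cite{BGL} for both. Enlarging the squared gradient by an extra term is familiar from sub-Riemannian geometry \cite{BG}.

The new step is to apply Bochner's formula to all the functions $u+aV$, $a\in\RR$, and to optimize over $a$ at each point. On the boundary, the optimal $a$ is exactly the one that makes $\nabla(u+aV)$ tangential. The term that obstructs Payne's argument then disappears.
\end{remark}

\subsection{A Myers theorem}
On $B^n$, a unit linear function is $|x|$ times the cosine of an angle. The next result constructs such an angle on $M$. Put
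\[
 s=\sqrt{2V},\qquad h=\frac{g-ds\otimes ds}{s^2}.
\]
The tensors $h$ and $g$ induce the same metric on $\Sigma$.

\begin{theorem}\label{thm:myers}
Assume $\Ric\ge0$ and $\II>\kappa g|_\Sigma$. Then $h$ is a Riemannian metric on $M$ with strictly convex boundary. Let $\Theta_p$ be the $h$-distance from $p\in M$. Then:
\begin{enumerate}
\item $\diam(M,h)<\pi$;
\item $s\cos\Theta_p$ is subharmonic on $(M,g)$;
\item $P_t(\cos\Theta_p)\ge e^{-t}\cos\Theta_p$ on $\Sigma$ for all $t\ge0$, and hence $\int_\Sigma\cos\Theta_p\,d\mu\ge0$.
\end{enumerate}
\end{theorem}

For a Euclidean ball of radius $r<1$ we have $s^2=1-r^2+|x|^2$. The metric $h$ is then that of a cap of radius $\arcsin r$ in the unit sphere, and $s\cos\Theta_p$ is an affine function. So (2) is an equality for these balls, and (1) and (3) become equalities in the limit $r\to1$.

\subsection{Open problem}
Wang \cite{Wang} conjectured that \eqref{eq:E} implies $|\Sigma|\le|S^{n-1}|$, and proved this for $n=3$. Under \eqref{eq:E}, Yan and Zhu \cite{YanZhu} proved that complete manifolds are compact, and Xia and Zheng \cite{XiaZheng} obtained a L\'evy--Gromov inequality for $n=3$.

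We do not settle Wang's conjecture, and we do not compute the best constant in the unweighted bound for $\sigma_1$. Bishop's argument does not follow from Theorem~\ref{thm:myers}(2), because $|\nabla(s\cos\Theta_p)|$ can be smaller than $1$. Our results suggest the following question: does \eqref{eq:H} imply $|M|\le|B^n|$?

\section{The torsion function and a modified gradient}
Set
\[
 \zeta=2V-|\nabla V|^2,\qquad E=\nabla^2V-g .
\]
The tensor $E$ is trace-free, and $\zeta=1-\kappa^2$ on $\Sigma$.

\begin{lemma}\label{lem:zeta}
Assume $\Ric\ge0$ and $\II\ge\min\{1,\kappa\}\,g|_\Sigma$. Then either $M$ is isometric to $B^n$, or $\zeta>0$ on $M$ and in particular $\kappa<1$.
\end{lemma}

\begin{proof}
By Bochner's formula,
\[
 \tfrac12\Delta\zeta=-|E|^2-\Ric(\nabla V,\nabla V)\le0 ,
\]
so $\zeta$ attains its minimum at some $p\in\Sigma$. Let $H=\operatorname{tr}\II$. Since $V$ is constant on $\Sigma$, we have $\nabla^2V(\nu,\nu)=n-H\kappa$, and therefore
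\[
 \tfrac12\partial_\nu\zeta=\kappa\bigl(H\kappa-(n-1)\bigr).
\]
Suppose $\zeta(p)\le0$. Then $\kappa(p)\ge1$, so $H(p)\ge n-1$ and $\partial_\nu\zeta(p)\ge0$. By Hopf's lemma $\zeta$ is constant, and hence $\nabla^2V=g$.

The function $V$ has an interior minimum $o$, and $V=V(o)+r^2/2$ along geodesics from $o$. Thus $M$ is a geodesic ball about $o$ on which $\nabla^2(r^2/2)=g$, that is, a Euclidean ball. Its radius equals $\kappa\ge1$ and its principal curvatures are at least $1$, so the radius is $1$.
\end{proof}

Suppose that $\zeta>0$. Given smooth functions $u$ and $w$, define
\begin{equation}\label{eq:defs}
 \lambda=\frac{\langle\nabla u,\nabla V\rangle-w}{\zeta},\qquad
 \omega=\nabla u+\lambda\nabla V,\qquad
 Q=|\nabla u|^2+\zeta\lambda^2,
\end{equation}
and
\begin{equation}\label{eq:R}
 \cR=|\nabla^2u+\lambda E|^2+\Ric(\omega,\omega)+\zeta|\nabla\lambda|^2 .
\end{equation}
Expanding the square shows that, for each constant $a$,
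\begin{equation}\label{eq:Qa}
 Q_a:=|\nabla(u+aV)|^2-2aw-2a^2V=Q-\zeta(\lambda-a)^2 .
\end{equation}
Thus $Q=\max_aQ_a$.

\begin{lemma}\label{lem:interior}
With this notation,
\[
 \tfrac12\Delta Q=\cR+\langle\omega,\nabla\Delta u\rangle+\lambda\,(2\Delta u-\Delta w).
\]
\end{lemma}

\begin{proof}
Fix a point $p$ and take $a=\lambda(p)$. By \eqref{eq:Qa},
\[
 \tfrac12\Delta Q=\tfrac12\Delta Q_a+\zeta|\nabla\lambda|^2\qquad\text{at }p.
\]
Since $\Delta V=n$, Bochner's formula for $u+aV$ gives, at $p$,
\[
 \tfrac12\Delta Q_a=|\nabla^2u+aE+ag|^2+\Ric(\omega,\omega)+\langle\omega,\nabla\Delta u\rangle-a\Delta w-na^2 .
\]
As $E$ is trace-free, the first term on the right equals $|\nabla^2u+aE|^2+2a\Delta u+na^2$. The formula follows.
\end{proof}

\section{The Bochner formula on the boundary}
Let $K$ be the Poisson kernel, so that $\cH f(y)=\int_\Sigma K(x,y)f(x)\,dA(x)$. We have $K\ge0$ and $\int_\Sigma K(x,y)\,dA(x)=1$.

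Given $f\in C^\infty(\Sigma)$, take
\[
 u=\cH f,\qquad w=\cH\Lambda f
\]
in \eqref{eq:defs} and \eqref{eq:R}. When $M=B^n$, where $\zeta\equiv0$, set instead $Q=|\nabla u|^2$ and $\cR=|\nabla^2u|^2$. In that case $w=\langle x,\nabla u\rangle$, so $Q_a=Q$ for every $a$.

\begin{proposition}\label{prop:bochner}
Suppose that $\zeta>0$ or $M=B^n$. Then $\Delta Q=2\cR$ in $M$ and $Q=\Gamma(f)$ on $\Sigma$. At every $x\in\Sigma$,
\begin{equation}\label{eq:bochner}
 \Gamma_2(f)=\Gamma(f)+\frac1\kappa\,(\II-\kappa g)(\nS f,\nS f)
 +\frac1\kappa\int_MK(x,y)\,\cR(y)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
The functions $u$ and $w$ are harmonic, so $\Delta Q=2\cR$ by Lemma~\ref{lem:interior}, or by the usual Bochner formula on $B^n$.

On $\Sigma$ we have $\nabla V=\kappa\nu$ and $\partial_\nu u=\kappa w$. If $\zeta>0$, this gives
\begin{equation}\label{eq:lambdabdry}
 \lambda=\frac{\kappa^2w-w}{1-\kappa^2}=-w,
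 \qquad
 Q=|\nS f|^2+\kappa^2w^2+(1-\kappa^2)w^2=\Gamma(f).
\end{equation}
On $B^n$ the equality $Q=\Gamma(f)$ is immediate.

Fix $x\in\Sigma$, and put $a=-w(x)$ and $\phi=u+aV$. By \eqref{eq:Qa} and \eqref{eq:lambdabdry}, $Q$ and $Q_a$ have the same first derivatives at $x$. This also holds on $B^n$, where they coincide. Along $\Sigma$,
\[
 \nS\phi=\nS f,\qquad \partial_\nu\phi=\kappa\,(w-w(x)).
\]
In particular $\nabla\phi$ is tangential at $x$, and $\nS(\partial_\nu\phi)=\kappa\nS w$ at that point. No derivative of $\kappa$ appears. Hence, at $x$,
\[
 \tfrac12\partial_\nu|\nabla\phi|^2=\nabla^2\phi(\nS f,\nu)
 =\kappa\langle\nS w,\nS f\rangle-\II(\nS f,\nS f).
\]
The other two terms of $Q_a$ contribute $-a\,\partial_\nu w-a^2\kappa=\kappa w\Lambda w-\kappa w^2$ to $\frac12\partial_\nu Q_a$. Since $w=\Lambda f$ on $\Sigma$, we obtain
\begin{equation}\label{eq:normal}
 \tfrac12\partial_\nu Q=\kappa\bigl(\Gamma(f,\Lambda f)-\Gamma(f)\bigr)-(\II-\kappa g)(\nS f,\nS f).
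\end{equation}

On the other hand, $Q-\cH\Gamma(f)$ vanishes on $\Sigma$ and has Laplacian $2\cR$. Green's formula therefore gives
\[
 \tfrac12\partial_\nu Q(x)=\tfrac12\kappa\,\Lambda\Gamma(f)(x)+\int_MK(x,y)\,\cR(y)\,dy .
\]
Comparing with \eqref{eq:normal} proves \eqref{eq:bochner}.
\end{proof}

We recall some standard properties of $P_t$. The operator $\Lambda$ is nonnegative and elliptic of order one, and its kernel consists of the constants. For smooth $f$, it follows that $P_tf$ is smooth on $[0,\infty)\times\Sigma$ and converges uniformly to $\int f\,d\mu$. Since $\Lambda f\le0$ at a minimum point of $f$, the semigroup preserves positivity.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:zeta}, Proposition~\ref{prop:bochner} applies. The last two terms of \eqref{eq:bochner} are nonnegative, which proves \eqref{eq:CD}.

For $0\le\tau\le t$, let $\Phi(\tau)=P_\tau\Gamma(P_{t-\tau}f)$. Then
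\[
 \Phi'(\tau)=2P_\tau\Gamma_2(P_{t-\tau}f)\ge2\Phi(\tau),
\]
so $\Phi(0)\le e^{-2t}\Phi(t)$. This is the first inequality in \eqref{eq:grad}. The function $Q$ associated with $P_tf$ is subharmonic, dominates $|\nabla\cH P_tf|^2$, and has boundary values $\Gamma(P_tf)$. The second inequality follows from the maximum principle.

For a smooth subharmonic function $F$, Green's formula and $V\le\frac12$ give
\begin{equation}\label{eq:mean}
 n\int_MF=\int_\Sigma\kappa F+\int_M\bigl(V-\tfrac12\bigr)\Delta F\le\int_\Sigma\kappa F .
\end{equation}
Now let $\Gamma(f)\le1$ and $\int f\,d\mu=0$. Put $u_t=\cH P_tf$ and $Z(t)=\int_\Sigma\kappa e^{\beta u_t}$. By \eqref{eq:grad}, $|\nabla u_t|\le e^{-t}$. Applying \eqref{eq:mean} to $e^{\beta u_t}$, we find
\[
 -Z'(t)=\beta\int_\Sigma e^{\beta u_t}\partial_\nu u_t
 =\beta^2\int_Me^{\beta u_t}|\nabla u_t|^2
 \le\frac{\beta^2e^{-2t}}{n}\,Z(t).
\]
Since $Z(t)\to n|M|$ as $t\to\infty$, integration over $[0,\infty)$ gives \eqref{eq:conc}.
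\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\Lambda f=\alpha f$ with $f$ nonconstant. Integrating \eqref{eq:bochner} against $\kappa\,dA$ gives
\[
 (\alpha-1)\int_\Sigma\kappa\,\Gamma(f)=\int_\Sigma(\II-\kappa g)(\nS f,\nS f)+\int_M\cR\ge0 ,
\]
so $\alpha\ge1$. Suppose that $\alpha=1$ and $M\ne B^n$. Then $\zeta>0$ and $\cR\equiv0$, so $\lambda$ is constant. But $\lambda=-f$ on $\Sigma$ by \eqref{eq:lambdabdry}, a contradiction.

For the second statement, put $k=c/\max\kappa$. Replacing $g$ by $kg$ multiplies $\kappa$ by $\sqrt k$, divides the principal curvatures by $\sqrt k$, and divides $\Lambda$ by $k$. The rescaled metric satisfies \eqref{eq:H}, so the first nonzero eigenvalue of the original $\Lambda$ is at least $k$. Let $u$ be a first Steklov eigenfunction and $\bar u=\int u\,d\mu$. Since $\int_\Sigma u\,dA=0$,
\[
 \sigma_1\int_\Sigma u^2=\int_M|\nabla u|^2\ge k\int_\Sigma\kappa\,(u-\bar u)^2\ge k\min\kappa\int_\Sigma u^2 .\qedhere
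\]
\end{proof}

\section{The angular metric and Laplacian comparison}
In this section $\Ric\ge0$ and $\II>\kappa g|_\Sigma$. This excludes $B^n$, so $\zeta>0$ by Lemma~\ref{lem:zeta}. Hence $s>0$ and
\[
 \eta:=1-|\nabla s|^2=\zeta/s^2>0,
\]
and $h$ is a Riemannian metric. The symbols $\nabla$, $\Delta$ and $|\cdot|$ continue to refer to $g$.

Along $\Sigma$, the vector $\nu$ is also $h$-orthogonal to $\Sigma$, and $h(\nu,\nu)=1-\kappa^2$. Extend $\nu$ along the normal geodesics of $g$. For $X\in T\Sigma$ we have $ds(X)=0$, so $\frac12(\mathcal L_\nu h)(X,X)=\II(X,X)-\kappa|X|^2$. Therefore
\begin{equation}\label{eq:IIh}
 \II^h=\frac{\II-\kappa g|_\Sigma}{\sqrt{1-\kappa^2}}>0 .
\end{equation}

Extend $g$ and $V$ smoothly a little beyond $\Sigma$, and let $r$ be the signed $h$-distance to $\Sigma$, positive outside $M$. By \eqref{eq:IIh}, the function $e^{Cr}$ is strictly $h$-convex near $\Sigma$ for large $C$. Thus short $h$-geodesics with endpoints in $M$ stay in $M$, and any two points of $M$ are joined by a minimizing unit-speed $h$-geodesic $\gamma:[0,\ell]\to M$. By the same convexity, $\gamma$ can meet $\Sigma$ only at its endpoints, and it does so transversally.

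By the second variation formula, $\gamma(t)$ is not conjugate to $p=\gamma(0)$ for $0<t<\ell$. Near $\gamma(t)$, let $\theta$ be the length of the $h$-geodesic from $p$ that is close to $\gamma$. Then $\theta$ is smooth, $|d\theta|_h=1$, and $\theta\ge\Theta_p$, with equality on $\gamma$.

\begin{lemma}\label{lem:ode}
Let $u=s\cos\theta$ and $\xi(t)=\Delta u(\gamma(t))$, and define $\lambda$ by \eqref{eq:defs} with $w=u$. Along $\gamma$,
\begin{equation}\label{eq:ode}
 \lambda=-\frac1{s^2}\frac{d}{dt}(s\sin t),
 \qquad
 \frac d{dt}\bigl(s\,\xi\sin t\bigr)\ge s^2\zeta\,|\nabla\lambda|^2 .
\end{equation}
In particular $\xi(t)\ge0$ for $0<t<\min\{\ell,\pi\}$.
\end{lemma}

\begin{proof}
Put $b=s\langle\nabla s,\nabla\theta\rangle/\eta$. Inverting $h$ gives
\[
 \nabla^h\theta=s\,(s\nabla\theta+b\nabla s),\qquad
 s^2|\nabla\theta|^2+\eta b^2=|d\theta|_h^2=1,\qquad
 ds(\nabla^h\theta)=sb .
\]
From $\nabla u=\cos\theta\,\nabla s-s\sin\theta\,\nabla\theta$ and $\nabla V=s\nabla s$, we obtain
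\[
 \langle\nabla u,\nabla V\rangle-u=-s\eta\,(\cos\theta+b\sin\theta),
 \qquad
 |\nabla u|^2=1-\eta\,(\cos\theta+b\sin\theta)^2 .
\]
Since $\zeta=s^2\eta$, it follows that
\[
 \lambda=-\frac{\cos\theta+b\sin\theta}{s},\qquad
 Q\equiv1,\qquad
 \omega=-\frac{\sin\theta}{s}\,\nabla^h\theta .
\]
Along $\gamma$ we have $\theta=t$, $\nabla^h\theta=\dot\gamma$ and $\dot s=sb$, which gives the formula for $\lambda$. Lemma~\ref{lem:interior} now reads
\[
 0=\cR-\frac{\sin t}{s}\,\dot\xi+\lambda\xi .
\]
Multiplying by $s^2$ and using $\cR\ge\zeta|\nabla\lambda|^2$ gives the inequality in \eqref{eq:ode}.

Near $p$, the function $\cos\theta$ is smooth in the extended manifold, so $\xi$ stays bounded as $t\to0$. The nondecreasing function $s\,\xi\sin t$ thus tends to $0$ as $t\to0$, and is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:myers}]
The statements about $h$ were proved above.

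(1) We follow the maximum principle proof of Cheng's maximal diameter theorem \cite[Chapter~7]{Petersen}. If $\diam(M,h)\ge\pi$, there is a minimizing geodesic $\gamma$ of length exactly $\pi$, from $p$ to $q$, say. Let $\bar\theta$, $\bar u$ and $\bar\xi$ be the functions attached to the reversed geodesic.

Near $\gamma(t)$, for $0<t<\pi$, we have $\theta+\bar\theta\ge\pi$, with equality on $\gamma$. Thus $u+\bar u\le0$, with equality at the interior point $\gamma(t)$, and so $\xi+\bar\xi\le0$ at that point. Both terms are nonnegative by Lemma~\ref{lem:ode}, hence $\xi\equiv0$. By \eqref{eq:ode}, $\lambda$ is then constant along $\gamma$. However, \eqref{eq:ode} also shows that $\lambda\to-1/s(p)<0$ as $t\to0$ and $\lambda\to1/s(q)>0$ as $t\to\pi$. This is a contradiction.

(2) Write $u_p=s\cos\Theta_p$. This function depends continuously on $p$ in the uniform norm, so for both (2) and (3) we may take $p\notin\Sigma$. We use Calabi's barriers \cite{Calabi}.

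Let $q\ne p$, and let $\gamma$ be a minimizing geodesic from $p$ to $q$. Its length $\ell$ is less than $\pi$ by (1). For small $\eps>0$, the points $\gamma(\eps)$ and $q$ are not conjugate along $\gamma$. The function $\theta_\eps$ attached to $\gamma|_{[\eps,\ell]}$ is therefore smooth near $q$. The function
\[
 u_\eps=s\cos(\theta_\eps+\eps)
\]
satisfies $u_\eps\le u_p$ near $q$ in $M$, with equality at $q$. For every constant $\delta$,
\[
 \Delta\bigl(s\cos(\theta_\eps+\delta)\bigr)=B\cos(\theta_\eps+\delta)-A\sin(\theta_\eps+\delta),
\]
where
\[
 A=s\Delta\theta_\eps+2\langle\nabla s,\nabla\theta_\eps\rangle,
 \qquad
 B=\Delta s-s|\nabla\theta_\eps|^2 .
\]
Note that $B$ is bounded independently of $\eps$. Taking $\delta=0$, Lemma~\ref{lem:ode} and continuity give $A\le B\cot(\ell-\eps)$ at $q$. Taking $\delta=\eps$ then gives
\[
 \Delta u_\eps(q)\ge-B\,\frac{\sin\eps}{\sin(\ell-\eps)},
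\]
and the right-hand side tends to $0$ with $\eps$. Near $p$ the function $u_p$ is smooth, so $\Delta u_p(p)\ge0$ by continuity. Thus $\Delta u_p\ge0$ in the barrier sense, and $u_p$ is subharmonic.

(3) If $q\in\Sigma$, transversality gives $\partial_\nu\theta_\eps(q)=h(\dot\gamma(\ell),\nu)>0$. Since $s=1$ and $\partial_\nu s=\kappa$ on $\Sigma$,
\begin{equation}\label{eq:robin}
 \partial_\nu u_\eps(q)=\kappa\cos\ell-\sin\ell\;\partial_\nu\theta_\eps(q)<\kappa\,u_p(q).
\end{equation}

Let $f\in C^\infty(\Sigma)$ satisfy $f>u_p$ on $\Sigma$, and put $v(\cdot,t)=\cH P_tf$. Then $\partial_\nu v+\kappa\,\partial_tv=0$ on $\Sigma$. Suppose that $v-e^{-t}u_p$ vanishes on $\Sigma$ for the first time at $(q,t_0)$, where $t_0>0$. By (2) and the maximum principle, $v(\cdot,t_0)\ge e^{-t_0}u_p$ in $M$. Hence $v(\cdot,t_0)\ge e^{-t_0}u_\eps$ near $q$, with equality at $q$. At $(q,t_0)$ we therefore have
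\[
 \partial_\nu v\le e^{-t_0}\partial_\nu u_\eps,
 \qquad
 \partial_tv\le-e^{-t_0}u_p .
\]
With \eqref{eq:robin} this gives $\partial_\nu v+\kappa\,\partial_tv<0$, which is impossible.

So $P_tf>e^{-t}u_p$ on $\Sigma$ for all $t\ge0$. Letting $f$ tend uniformly to $u_p|_\Sigma=\cos\Theta_p$ proves the first claim of (3), and letting $t\to\infty$ proves the second.
\end{proof}

\begin{remark}
The two theorems have a common geometric source. Since $g=ds^2+s^2h$, the map $x\mapsto(s(x),x)$ embeds $(M,g)$ isometrically as a hypersurface in the metric cone over $(M,h)$. The quantity $Q$ is the squared gradient, in this cone, of an extension of $u$ whose derivative along the dilation field is $w$. For a Euclidean ball of radius $r<1$, the cone is flat and $M$ is a hyperplane section of the unit ball of $\RR^{n+1}$.
\end{remark}

\end{document}
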